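\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bi}{\boldsymbol{\iota}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Quantum stochastic generators]{On the Form of Bounded Quantum
Stochastic Generators: a Short Proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Belavkin's characterisation of the bounded
generators of completely positive (CP) quantum stochastic cocycles over a von
Neumann algebra. It uses no theorem on the innerness of derivations and no
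type decomposition. It rests on the fact, proved here by averaging, that a CP
map within $\varepsilon$ of the identity dominates a map
$B\mapsto c^{\dagger}Bc$ with $c$ within $19\varepsilon$ of the unit. The
Christensen--Evans form of a semigroup generator is obtained as the case
without noise.
\end{abstract}

\maketitle

\section{Filtering Equations and Their Germs.}

A quantum system under continuous observation is described by a linear
stochastic equation
\[
\dd V_t+KV_t\,\dd t=LV_t\,\dd\mathrm{Y},\qquad V_0=I,
\]
where $\mathrm{Y}$ is a Wiener process for diffusive observations and a
compensated Poisson process for counting ones. Put $J=I$ in the first case and
$J=I+L$ in the second. For bounded $K$ and $L$, It\^{o}'s formula shows that the
CP maps $\phi_t(B)=V_t^{\dagger}BV_t$ satisfy
\[
\dd\phi_t(B)=\phi_t(L^{\dagger}BL-K^{\dagger}B-BK)\,\dd t
+\phi_t(L^{\dagger}BJ+BL)\,\dd\mathrm{Y}.
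\]
In Fock space \cite{HP} the Wiener process is the sum of the creation and
annihilation processes, and adding the number process gives the compensated
Poisson process. The coefficients of these integrators can be arranged in one
matrix, the \emph{germ}, which in both cases is
\begin{equation}\label{example}
\begin{pmatrix}L^{\dagger}\\ J^{\dagger}\end{pmatrix}B
\begin{pmatrix}L&J\end{pmatrix}
-\begin{pmatrix}BK&-BL\\0&0\end{pmatrix}
-\begin{pmatrix}K^{\dagger}B&0\\-L^{\dagger}B&0\end{pmatrix}.
\end{equation}
The main theorem of Belavkin \cite[Theorem 3]{Bel} says that this pattern is
the only one. A bounded germ over a von Neumann algebra generates a CP cocycle
exactly when it is a CP map corrected by multiplications in its first row and
column. This extends Lindblad's form of a semigroup generator \cite{Lin}.

The proof in \cite{Bel} dilates the germ to an indefinite inner product space,
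and then uses the innerness of two derivations. For a general von Neumann
algebra this is supplied by the theorems of Christensen and Evans \cite{CE} and
of Kadison and Sakai \cite{Kad,Sak}. The treatments of Lindsay and
Parthasarathy \cite{LP} and of Lindsay and Wills \cite{LW1,LW2} also rest on
\cite{CE}. The most direct one known to us is \cite{LW2}, which covers
$C^{*}$-algebras and infinite-dimensional noise as well. It passes to a
semigroup on matrices over the algebra and applies the Christensen--Evans
theorem to that semigroup. The hard step thus remains the innerness theorem of
\cite{CE}, whose proof goes through the type decomposition; see \cite{Ska} for
an exposition and \cite[Appendix A]{Wir} for the approximately
finite-dimensional case.

We replace this step by two short lemmas, each proved with the parallelogram
law. They split an inner map off the cocycle at a small positive time, and one
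limit then gives the CP part and all the correction terms together. Apart from
Stinespring's theorem \cite{Sti}, the only operator algebra needed is the
spectral theorem, the polar decomposition and the weak compactness of balls.
Normality of the germ is not required.

The closest precedent for the splitting is the rigidity theorem of Bhat and
Sumesh \cite{BS}. They assume that a CP map is near the identity in the Bures
distance, a hypothesis which already provides a central vector near the
Stinespring operator. Here that vector has to be produced from closeness in the
ordinary norm. Mukherjee \cite{Muk} has applied the Bures distance to give an
alternative proof of the structure theorem for semigroup generators. We have
not been able to consult that paper, and claim no novelty for the general plan
of splitting first and differentiating afterwards. The sources of the other
ingredients are named where they occur.

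Section 2 solves the stochastic equation and finds its form at small times.
Section 3 proves the splitting theorem, and Section 4 deduces Belavkin's
theorem.

\section{The Short-Time Form of a CP Cocycle.}

Let $\B$ be a von Neumann algebra on $\Hs$, and let $d<\infty$ be the dimension
of the noise. Write $\hH=\Hs\otimes\mathbb{C}^{1+d}$, and let $\hB$ be the
algebra of matrices over $\B$ with indices $\mu,\nu\in\{0,1,\dots,d\}$. The
index $0$ stands for both of the indices $-,+$ of \cite{Bel}. Let
$E=(I,0,\dots,0):\hH\to\Hs$, and put
\[
\bi(B)=E^{\dagger}BE .
\]
A \emph{germ} is a bounded linear map $\bg=(\gamma^{\mu}_{\nu}):\B\to\hB$. Its
equation is
\begin{equation}\label{qsde}
\dd\phi_t(B)=\sum_{\mu,\nu}\phi_t\bigl(\lambda^{\mu}_{\nu}(B)\bigr)\,
\dd\Lambda^{\nu}_{\mu},\qquad\phi_0(B)=B,
\end{equation}
where $\lambda^{n}_{n}(B)=\gamma^{n}_{n}(B)-B$ for $n\geq1$, and
$\lambda^{\mu}_{\nu}=\gamma^{\mu}_{\nu}$ otherwise. Here $\Lambda^0_0(t)=tI$,
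and $\Lambda^0_m,\Lambda^n_0,\Lambda^n_m$ for $m,n\geq1$ are the creation,
annihilation and exchange processes.

As in \cite{Bel}, $\phi_t(B)$ is a sesquilinear form, depending linearly on
$B$, on the span $\mathcal{D}$ of the vectors $u\otimes f^{\otimes}$. Here
$u\in\Hs$, and $f^{\otimes}$ is the exponential vector of
$f\in L^2(\mathbb{R}_+,\mathbb{C}^d)$, so that
$\langle f^{\otimes}|h^{\otimes}\rangle=\exp\int_0^{\infty}f^{\dagger}h$. Put
$\hat f=1\oplus f$ and
\[
\omega_t(B)=\langle u\otimes f^{\otimes}|\phi_t(B)\,v\otimes h^{\otimes}\rangle
\,e^{-\int_t^{\infty}f^{\dagger}h},\qquad
G_s(B)=\hat f(s)^{\dagger}\bg(B)\hat h(s).
\]
We call $\phi$ a \emph{solution} of \eqref{qsde} if, for all $u,v,f,h$, the
functionals $\omega_t$ are bounded, $\omega_t(B)$ is continuous in $t$, and
\begin{equation}\label{weak}
\omega_t(B)=\langle u|Bv\rangle+\int_0^t\omega_s(G_s(B))\,\dd s .
\end{equation}
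This is the usual form of \eqref{qsde} in matrix elements \cite[(2.8)]{Bel}.
We call $\phi$ \emph{CP} if
\begin{equation}\label{cp}
\sum_{k,l}\langle\chi_k|\phi_t(B_k^{\dagger}B_l)\chi_l\rangle\geq0
\end{equation}
for all $t$ and all finite families $B_k\in\B$, $\chi_k\in\mathcal{D}$. For CP
forms the boundedness of $\omega_t$ is automatic, by polarisation, because
positive functionals are bounded.

The first part of the next theorem is standard. The second uses the device,
taken from \cite{AK,LW2}, of testing a cocycle on $1+d$ exponential vectors at
once.

\begin{theorem}\label{short}
For every germ $\bg$, the equation \eqref{qsde} has exactly one solution, and
it is an adapted cocycle. If this solution is CP, there are CP maps
$\Phi_t:\B\to\hB$ such that
\begin{equation}\label{tangent}
\|\Phi_t-\bi-t\bg\|=O(t^2)\qquad\text{as }t\downarrow0 .
\end{equation}
\end{theorem}

\begin{proof}
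The function $g(t)=\int_0^t\|G_s\|\,\dd s$ is finite. Hence the series
\begin{equation}\label{dyson}
P_t^{f,h}=\mathrm{id}+\sum_{n\geq1}\ \int_{0<s_1<\dots<s_n<t}
G_{s_1}\circ\dots\circ G_{s_n}\,\dd s_1\cdots\dd s_n
\end{equation}
converges in norm, and $\omega_t(B)=\langle u|P_t^{f,h}(B)v\rangle$ satisfies
\eqref{weak}. This defines forms on $\mathcal{D}$, since exponential vectors
are linearly independent. The difference of two solutions of \eqref{weak} has
norm at most some $C$ on a given bounded interval, by the uniform boundedness
principle. By iteration its norm is at most $Cg(t)^n/n!$ for every $n$, so it
vanishes. The map $P_t^{f,h}$ depends only on the restrictions of $f,h$ to
$[0,t)$, which is adaptedness. Cutting the integrals at $s$ gives the cocycle
identity
\begin{equation}\label{cocycle}
P_{s+r}^{f,h}=P_s^{f,h}\circ P_r^{f(s+\cdot),\,h(s+\cdot)} .
\end{equation}

Suppose that $\phi$ is CP. Let $f_0=0$ and $f_n=e_n1_{[0,t)}$, where
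$e_1,\dots,e_d$ is the standard basis of $\mathbb{C}^d$. Condition \eqref{cp}
with $\chi_k=\sum_{\mu}u_k^{\mu}\otimes f_{\mu}^{\otimes}$ says that
$\Theta_t(B)=[P_t^{f_{\mu},f_{\nu}}(B)]_{\mu,\nu}$ is a CP map $\B\to\hB$. Let
$F$ be the invertible scalar matrix with columns
$1\oplus0,\,1\oplus e_1,\dots,1\oplus e_d$. Every entry of $F^{\dagger}\bi(B)F$
equals $B$, so \eqref{dyson} gives
\[
\Theta_t(B)=F^{\dagger}\bigl(\bi(B)+t\bg(B)\bigr)F+O(t^2)
\]
uniformly for $\|B\|\leq1$. Take
$\Phi_t(B)=(F^{-1})^{\dagger}\Theta_t(B)F^{-1}$.
\end{proof}

The forms $\phi_t(B)$ are in fact operators on $\mathcal{D}$, although we shall
not use this. Write $G_s=\Gamma_s^0+\sum_{m\geq1}\overline{f^m(s)}\,\Gamma^m_s$,
where $\Gamma^{\mu}_s=\sum_{\nu}\gamma^{\mu}_{\nu}\hat h^{\nu}(s)$. Summing
first over the factors $\Gamma^0$ in \eqref{dyson} expands $P_t^{f,h}(B)v$ in
the products $\overline{f^{m_1}(s_1)}\cdots\overline{f^{m_n}(s_n)}$. The
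coefficients lie in $\Hs$ and have norm at most
$C\prod_i\|\Gamma_{s_i}^{m_i}\|$, where
$C=\|B\|\|v\|\exp\int_0^t\|\Gamma^0_s\|\,\dd s$. Their squared $L^2$ norms sum
to at most $C^2\exp\sum_{m\geq1}\int_0^t\|\Gamma^m_s\|^2\dd s$. They therefore
form a vector, whose tensor product with $(h1_{[t,\infty)})^{\otimes}$ is
$\phi_t(B)\,v\otimes h^{\otimes}$.

\section{A Splitting Theorem for CP Maps.}

By a \emph{column} we mean a finite family $a=(a_k)$ in $\B$ with
$\sum_ka_k^{\dagger}a_k=I$. Let $j$ be a unital $\dagger$-representation of
$\B$ on a Hilbert space $\Hs^{\circ}$. The average of a bounded operator
$\eta:\Hs\to\Hs^{\circ}$ over a column $a$ is
\[
\eta^{a}=\sum_kj(a_k)^{\dagger}\eta\,a_k .
\]
The row with entries $j(a_k)^{\dagger}$ is a contraction, and so
\begin{equation}\label{schwarz}
(\eta^a)^{\dagger}\eta^a\leq\sum_ka_k^{\dagger}\eta^{\dagger}\eta\,a_k .
\end{equation}
Averaging over columns was used by Christensen and Sinclair \cite{CS} to
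construct module maps, and it underlies the theory of $C^{*}$-convex sets
\cite{Mag}. Finding a fixed point by a minimality argument in a compact convex
set goes back, for derivations, to Johnson and Ringrose \cite{JR}. We minimise a
central upper bound for $\eta^{\dagger}\eta$, and this treats all types of
algebra at once.

\begin{lemma}\label{central}
Let $\xi:\Hs\to\Hs^{\circ}$ be bounded, with
$\xi^{\dagger}j(\B)\xi\subseteq\B$. Then the weak operator closure $\C$ of the
set of all averages $\xi^a$ contains an $\eta$ such that $j(B)\eta=\eta B$ for
all $B\in\B$.
\end{lemma}

\begin{proof}
By \eqref{schwarz}, $\C$ lies in the ball of radius $\|\xi\|$, so it is weakly
compact. If $a,b$ are columns, so are the concatenation
$(\sqrt{s}\,a,\sqrt{1-s}\,b)$ for $0\leq s\leq1$ and the product $(a_kb_l)$.
Hence $\C$ is convex and stable under averaging. Also
$\eta^{\dagger}\zeta\in\B$ for $\eta,\zeta\in\C$: this holds for averages of
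$\xi$, and we pass to the limit in one variable at a time.

For Hermitian $A\in\B$, the set
$\C(A)=\{\eta\in\C:\eta^{\dagger}\eta\leq A\}$ is convex and weakly compact,
being defined by the inequalities $\|\eta v\|^2\leq\langle v|Av\rangle$. Call
$A$ \emph{admissible} if $\C(A)$ is not empty. Admissible elements are
positive, and by compactness the infimum of a decreasing net of them is
admissible. Since $\|\xi\|^2I$ is admissible, Zorn's lemma gives an element $Z$
which is minimal among the central admissible ones. We claim that
\begin{equation}\label{flat}
\eta^{\dagger}\eta=Z\qquad\text{for every }\eta\in\C(Z).
\end{equation}

If this fails for some $\eta$, there are $r>0$ and a non-zero spectral
projection $p$ of $Z-\eta^{\dagger}\eta$ with
$p\,\eta^{\dagger}\eta\,p\leq(Z-r)p$. Take a maximal family of non-zero partial
isometries $w_i\in p\B$ whose initial projections $e_i=w_i^{\dagger}w_i$ are
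mutually orthogonal, and put $e=\sum_ie_i$. Then $p\B(I-e)=0$, for the polar
decomposition of a non-zero element would enlarge the family. Thus $e\geq q$,
where $q\neq0$ is the central projection onto the closed span of $\B p\Hs$.

For a finite set $\sigma$ of indices let $e_{\sigma}=\sum_{i\in\sigma}e_i$. The
$w_i$ with $i\in\sigma$, together with $I-e_{\sigma}$, form a column $a$. As
$Z$ is central, \eqref{schwarz} gives
\[
(\eta^a)^{\dagger}\eta^a\leq(Z-r)e_{\sigma}+Z(I-e_{\sigma})=Z-re_{\sigma}.
\]
So each $Z-re_{\sigma}$ is admissible. Hence so are their infimum $Z-re$ and
the larger central element $Z-rq$. This contradicts minimality and proves
\eqref{flat}.

For $\eta,\zeta\in\C(Z)$, apply \eqref{flat} to $\eta$, $\zeta$ and their
midpoint. The parallelogram law gives $(\eta-\zeta)^{\dagger}(\eta-\zeta)=0$,
so $\C(Z)$ is a single point $\eta$. For unitary $U\in\B$ the average
$j(U)^{\dagger}\eta U$ also lies in $\C(Z)$. Thus $\eta U=j(U)\eta$, and the
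unitaries span $\B$.
\end{proof}

The second lemma will keep the averages near their starting point, however long
the columns are. It is a form of the column estimate used by Haagerup for
bounded homomorphisms \cite{Haa1}. Its proof is the variation about an almost
extremal unitary, familiar from the noncommutative Grothendieck inequality
\cite{Pis,Haa2}.

\begin{lemma}\label{column}
Let $R$ be a linear map from $\B$ to a Hilbert space such that
\[
\|R(X)\|\leq\alpha\|X\|,\qquad\|R(WX)\|\leq\beta\|W\|\,\|R(X)\|
\qquad(W,X\in\B).
\]
Then $\sum_k\|R(a_k)\|^2\leq2\alpha^2\beta^2$ for every column
$(a_1,\dots,a_n)$.
\end{lemma}

\begin{proof}
Let $r$ be the supremum of $\|R(U)\|$ over the unitaries $U\in\B$. Write
$a_k=w_kx_k$ with $x_k=(a_k^{\dagger}a_k)^{1/2}$ and $\|w_k\|\leq1$, and put
$y_k=I-(I-x_k^2)^{1/2}$. Then $0\leq y_k\leq x_k^2$, so
$\|\sum_ky_k\|\leq1$. If $U$ is unitary, so are $U(I-y_k\pm\mathrm{i}x_k)$, and
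the parallelogram law gives
\[
\|R(U)-R(Uy_k)\|^2+\|R(Ux_k)\|^2\leq r^2 .
\]
Expand the first term, discard $\|R(Uy_k)\|^2$, and sum over $k$:
\begin{align*}
\sum_k\|R(Ux_k)\|^2
&\leq n\bigl(r^2-\|R(U)\|^2\bigr)
+2\,\mathrm{Re}\,\Bigl\langle R(U)\Big|R\Bigl(U\sum_ky_k\Bigr)\Bigr\rangle\\
&\leq n\bigl(r^2-\|R(U)\|^2\bigr)+2\alpha^2 .
\end{align*}
Since $a_k=(w_kU^{\dagger})(Ux_k)$, we have $\|R(a_k)\|\leq\beta\|R(Ux_k)\|$.
Now let $\|R(U)\|$ tend to $r$.
\end{proof}

\begin{theorem}\label{split}
Let $\varepsilon>0$, and let $\Phi:\B\to\hB$ be CP with
$\|\Phi-\bi\|\leq\varepsilon$. There is a row $c:\hH\to\Hs$ with entries in
$\B$ such that $\|c-E\|\leq19\varepsilon$ and the map
$B\mapsto\Phi(B)-c^{\dagger}Bc$ is CP.
\end{theorem}

\begin{proof}
By Stinespring's theorem, $\Phi(B)=V^{\dagger}j(B)V$ for a unital
$\dagger$-representation $j$ and a bounded operator $V:\hH\to\Hs^{\circ}$. Put
$S=\Phi-\bi$ and $\partial(X)=j(X)V-V\bi(X)$. Multiplying out, we find
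\begin{align*}
\partial(WX)&=j(W)\partial(X)+\partial(W)\bi(X),\\
\partial(W^{\dagger})^{\dagger}\partial(X)
&=S(WX)-S(W)\bi(X)-\bi(W)S(X)+\bi(W)S(I)\bi(X).
\end{align*}
The second identity appears first with $\Phi$ in place of $S$, and the
contribution of $\bi$ cancels. It shows that
$\|\partial(X)\|\leq2\sqrt{\varepsilon}\,\|X\|$. Fix a unit vector $v\in\hH$
and put
\[
R(X)=\varepsilon^{-1}S(X)v\ \oplus\ \varepsilon^{-1/2}\partial(X)v\ \oplus\
\bi(X)v .
\]
Then $\|R(X)\|^2\leq6\|X\|^2$, and the two identities give
\[
R(WX)=\begin{pmatrix}
\bi(W)&\varepsilon^{-1/2}\partial(W^{\dagger})^{\dagger}
&\varepsilon^{-1}\bigl(S(W)-\bi(W)S(I)\bigr)\\
0&j(W)&\varepsilon^{-1/2}\partial(W)\\
0&0&\bi(W)
\end{pmatrix}R(X).
\]
(This is a finite-time version of the triangular representation in
\cite{Bel}.) The three diagonals of the matrix have norms at most $\|W\|$,
$2\|W\|$ and $2\|W\|$. Lemma \ref{column} with $\alpha^2=6$ and $\beta=5$
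therefore yields
\begin{equation}\label{colbound}
\sum_k\|S(a_k)v\|^2\leq300\,\varepsilon^2\leq(18\varepsilon)^2
\end{equation}
for every column $a$.

Now let $\xi=VE^{\dagger}$. Then $\xi^{\dagger}j(B)\xi=E\Phi(B)E^{\dagger}\in\B$
and $\|\xi\|^2\leq1+\varepsilon$. Since $E\bi(B)=BE$,
\[
(\xi^a)^{\dagger}V=\sum_ka_k^{\dagger}E\,\Phi(a_k)
=E+\sum_ka_k^{\dagger}E\,S(a_k).
\]
This is a row over $\B$, and by \eqref{colbound} it is within $18\varepsilon$
of $E$. Both properties pass to weak limits, so they hold for $\eta^{\dagger}V$,
where $\eta$ is given by Lemma \ref{central}. Put $\zeta=\eta/(1+\varepsilon)$
and $c=\zeta^{\dagger}V$. Then $\|c-E\|\leq19\varepsilon$. As $\zeta$ is a
contraction with $j(B)\zeta=\zeta B$, the operator $Q=I-\zeta\zeta^{\dagger}$ is
positive and commutes with $j(\B)$. Hence
\[
\Phi(B)-c^{\dagger}Bc=V^{\dagger}Q^{1/2}j(B)Q^{1/2}V,
\]
which is CP.
\end{proof}

\section{The Structure of the Bounded Germs.}

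Let $\epsilon_s$ be the vacuum conditional expectation onto the past of time
$s$. The matrix element of a form $\epsilon_s[Y]$ between
$u\otimes f^{\otimes}$ and $v\otimes h^{\otimes}$ is that of $Y$ with $f,h$ cut
off at $s$, multiplied by $\exp\int_s^{\infty}f^{\dagger}h$. Put
$M_t=\phi_t(I)$. In \cite[Section 2]{Bel}, $M$ is called a submartingale when
$\epsilon_s[M_t]\leq M_s$ for $s<t$. The opposite inequality in the last
sentence of \cite[Theorem 3]{Bel} is a misprint, as the example
$\phi_t(B)=e^{-t}B$ shows.

\begin{theorem}\label{main}
Let $\B$ be a von Neumann algebra, let $\bg:\B\to\hB$ be a bounded germ, and
let $\phi$ be the unique solution of \eqref{qsde}.
\begin{enumerate}
\item[(i)] The cocycle $\phi$ is CP if and only if
\begin{equation}\label{form}
\bg(B)=\bp(B)-\bi(B)\bK-\bK^{\dagger}\bi(B)
\end{equation}
for a bounded CP map $\bp=(\varphi^{\mu}_{\nu}):\B\to\hB$ and some
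$\bK\in\hB$. Only the first row $(K,K_1,\dots,K_d)$ of $\bK$ enters, the other
rows being arbitrary, and this row can be chosen of norm at most $19\|\bg\|$.
One has $\varphi^m_n=\gamma^m_n$ for $m,n\geq1$, and $\bp$ is w*-continuous if
$\bg$ is.
\item[(ii)] Suppose that \eqref{form} holds. Then $\epsilon_s[M_t]\leq M_s$ for
all $0\leq s<t$ if and only if $\varphi^0_0(I)\leq K+K^{\dagger}$. Moreover $M$
is a martingale if and only if $\varphi^0_0(I)=K+K^{\dagger}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity of \eqref{form}.} Let $\phi$ be CP. Apply Theorem \ref{split} to
the maps $\Phi_t$ of Theorem \ref{short}, and write the resulting rows as
$c_t=E-t\kappa_t$. By \eqref{tangent}, $\|\kappa_t\|\leq19\|\bg\|+O(t)$, and the
CP maps
\[
t^{-1}\bigl(\Phi_t(B)-c_t^{\dagger}Bc_t\bigr)
=\bg(B)+E^{\dagger}B\kappa_t+\kappa_t^{\dagger}BE+O(t)
\]
depend only linearly on $\kappa_t$ and $\kappa_t^{\dagger}$, up to the vanishing
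error. Let $\kappa$ be a weak cluster point of $\kappa_t$ as $t\downarrow0$. It
is a row over $\B$ of norm at most $19\|\bg\|$. The map
\[
\bp(B)=\bg(B)+E^{\dagger}B\kappa+\kappa^{\dagger}BE
\]
is a pointwise weak limit of CP maps, and hence CP. This is \eqref{form} for any
$\bK$ with first row $\kappa$. The remaining assertions in (i) about $\bp$ and
$\bK$ can be read off from this formula.

\emph{Sufficiency.} This is the usual perturbation argument, used also in
\cite{Bel}. Fix functions $f_1,\dots,f_N$, not necessarily distinct. For a
matrix $X=[X_{kl}]$ over $\B$ put
\[
\mathcal{P}_t(X)=\bigl[P_t^{f_k,f_l}(X_{kl})\bigr],\qquad
\Psi_t(X)=\bigl[\hat f_k(t)^{\dagger}\bp(X_{kl})\hat f_l(t)\bigr].
\]
Each $\Psi_t$ is a positive map, because $\bp$ is CP. Let $A_t$ be the diagonal
matrix with entries $K+\sum_nK_nf_k^n(t)$. By \eqref{form}, for almost every $t$,
\[
\frac{\dd}{\dd t}\mathcal{P}_t(X)
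=\mathcal{P}_t\bigl(\Psi_t(X)-XA_t-A_t^{\dagger}X\bigr).
\]
Let $W_t$ be the invertible solution of $\dot W_t=-A_tW_t$, $W_0=I$, and put
$\tau_t(X)=W_t^{\dagger}XW_t$. Then
$\mathcal{Q}_t=\mathcal{P}_t\circ\tau_t^{-1}$ satisfies
\[
\dot{\mathcal{Q}}_t=\mathcal{Q}_t\circ(\tau_t\circ\Psi_t\circ\tau_t^{-1}),
\qquad\mathcal{Q}_0=\mathrm{id}.
\]
Both $\tau_t$ and $\tau_t^{-1}$ are positive, so every term of the series
\eqref{dyson} for this equation is a positive map. Thus
$\mathcal{P}_t=\mathcal{Q}_t\circ\tau_t$ is positive, and in particular
$[P_t^{f_k,f_l}(B_k^{\dagger}B_l)]\geq0$. Entrywise multiplication by the scalar
Gram matrix $[\exp\int_t^{\infty}f_k^{\dagger}f_l]$ preserves positivity. This
gives \eqref{cp} for $\chi_k=u_k\otimes f_k^{\otimes}$. Since the $B_k$ may be
repeated, it gives \eqref{cp} for all $\chi_k\in\mathcal{D}$.

\emph{Normalisation.} The maps $T_r=P_r^{0,0}=\exp(r\gamma^0_0)$ are positive.
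By \eqref{cocycle}, $\epsilon_s[\phi_t(B)]=\phi_s(T_{t-s}(B))$. Put
$D=\gamma^0_0(I)=\varphi^0_0(I)-K-K^{\dagger}$. Then
\[
\epsilon_s[M_t]-M_s=\phi_s\Bigl(\int_0^{t-s}T_r(D)\,\dd r\Bigr).
\]
The right side is $\leq0$ if $D\leq0$, and it vanishes if $D=0$. For the
converses take $s=0$, divide by $t$ and let $t\downarrow0$.
\end{proof}

Finally, write $\varphi^{\mu}_{\nu}(B)=L_{\mu}^{\dagger}j(B)L_{\nu}$ by
Stinespring's theorem, with $j$ normal if $\bg$ is w*-continuous. The equation
of a CP cocycle with bounded germ then takes the form found by Belavkin
\cite[(4.2)]{Bel}:
\begin{align*}
\dd\phi_t(B)={}&\phi_t\bigl(L_0^{\dagger}j(B)L_0-K^{\dagger}B-BK\bigr)\,\dd t
+\sum_{m,n=1}^d\phi_t\bigl(L_m^{\dagger}j(B)L_n-\delta^m_nB\bigr)\,
\dd\Lambda^n_m\\
&+\sum_{m=1}^d\phi_t\bigl(L_m^{\dagger}j(B)L_0-K_m^{\dagger}B\bigr)\,
\dd\Lambda^0_m
+\sum_{n=1}^d\phi_t\bigl(L_0^{\dagger}j(B)L_n-BK_n\bigr)\,\dd\Lambda^n_0 .
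\end{align*}
The examples \eqref{example} have $d=1$, $j(B)=B$, $L_0=L$, $L_1=J$ and
$K_1=-L$. For $d=0$ only the first term remains, and Theorem \ref{main} is the
Christensen--Evans description of the generators of norm-continuous CP
semigroups on a von Neumann algebra.

\end{document}
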